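\documentclass[10pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\setlist[itemize]{leftmargin=1.7em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\unv}{\operatorname{unvd}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\cB}{\mathcal B}

\title{The Havet--Thomass\'e conjecture for trees with at most $cn$ leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Havet and Thomass\'e conjectured that an oriented tree with $n$ vertices and $k$ leaves can be found in every tournament on $n+k-1$ vertices. Benford and Montgomery showed that even $n+k-2$ vertices suffice once $n\ge k^{O(k)}$, and suggested that a threshold linear in $k$ should be enough. We prove this: there is an absolute constant $C$ such that $n+k-2$ vertices suffice whenever $n\ge Ck$. The value $n+k-2$ is best possible for all such $n$ and $k$. It follows that the Havet--Thomass\'e conjecture holds for all oriented trees of maximum degree at most $cn$, for an absolute constant $c>0$. The proof uses median orders and charges every unused vertex of the tournament to a leaf of the tree.
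\end{abstract}

\section{Introduction}

For an oriented tree $A$, let $\unv(A)$ be the smallest $m$ such that $A$ is a subgraph of all tournaments on $m$ vertices. Havet and Thomass\'e (see~\cite{Havet}) conjectured that $\unv(A)\le n+k-1$ whenever $A$ has $n$ vertices and $k$ leaves. This strengthens Sumner's conjecture $\unv(A)\le2n-2$, which K\"uhn, Mycroft and Osthus proved for large $n$~\cite{KMO}. The bound cannot be lowered below $n+k-2$. Indeed, attach $k-1$ out-neighbours to the end of a directed path on $n-k+1$ vertices. The resulting tree is missing from any tournament in which $n-k$ vertices dominate a regular tournament on the other $2k-3$.

H\"aggkvist and Thomason~\cite{HT91} were the first to bound $\unv(A)-n$ by a function of $k$. Their function was reduced to a quadratic one by Dross and Havet~\cite{DH} and to a linear one by Benford and Montgomery~\cite{BMfew}, who later obtained $\unv(A)\le n+k+o(n)$~\cite{BMmany}. The conjecture itself was verified for paths~\cite{Thomason}, for trees with three leaves~\cite{CH} and for arborescences~\cite{DH}. Dross and Havet also conjectured that $\unv(A)\le n+k-2$ for all $n\ge n_0(k)$. Benford and Montgomery~\cite[Theorem~1.2]{BMfew} proved this by a method giving $n_0(k)=k^{O(k)}$, and suggested that one can take $n_0(k)=O(k)$.

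We confirm their prediction.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every oriented tree $A$ with $k\ge2$ leaves and $n\ge Ck$ vertices satisfies $\unv(A)\le n+k-2$.
\end{theorem}

The bounds just mentioned compare as follows.
\[
\begin{array}{l|ll}
 &\text{bound on }\unv(A)&\text{range}\\ \hline
 \text{Dross--Havet~\cite{DH}}&n+O(k^2)&\text{all }n,k\\
 \text{Benford--Montgomery~\cite{BMfew}}&n+O(k)&\text{all }n,k\\
 \text{Benford--Montgomery~\cite{BMmany}}&n+k+o(n)&n\to\infty\\
 \text{Benford--Montgomery~\cite{BMfew}}&n+k-2&n\ge k^{O(k)}\\
 \text{Theorem~\ref{thm:main}}&n+k-2&n\ge Ck.
\end{array}
\]
With the help of a theorem from~\cite{BMmany}, the hypothesis on the leaves can be weakened to one on the degrees.

\begin{corollary}\label{cor:degree}
There is a constant $c>0$ such that every oriented tree $A$ with $n$ vertices, $k\ge2$ leaves and maximum degree at most $cn$ satisfies $\unv(A)\le n+k-2$.
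\end{corollary}

Our starting point is the greedy embedding of an arborescence along a median order, due to Havet and Thomass\'e~\cite{HT00} and Dross and Havet~\cite{DH}. We use it in the online form with which Ai and Lian~\cite{AL} proved $\unv(A)\le\lceil(18n-23)/7\rceil$. Each position skipped by the procedure is paid for by a leaf, original or artificial, and the children of a vertex may be named after their positions are known. This is how we treat the ends of the order when a loss of one vertex per leaf is possible there.

The rest of the order must be covered at a much smaller cost. We first embed large pendant parts of the tree, and take a new median order of the vertices that are left. The pendant parts are later attached through a few widely spaced positions, whose removal does not interrupt a directed Hamilton path. Consequently they cause no loss, and their leaves can pay for other parts of the tree. We spend these leaves on pieces that have linear size but contain only a small proportion of the leaves.

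Section~\ref{sec:prelim} contains the greedy lemma and a reduction. The two main embedding lemmas are proved in Sections~\ref{sec:holes} and~\ref{sec:outer}. They are applied to trees with and without a long directed path in Sections~\ref{sec:tall} and~\ref{sec:short}, and the results are assembled in Section~\ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

A vertex of an oriented forest is \emph{plain} if its indegree and outdegree are both $1$. Any other vertex of degree two is a \emph{turn}. In an oriented tree $A$, the set $D(x)$ of \emph{descendants} of $x$ consists of the vertices reachable from $x$ by a directed path, including $x$. The set $U(x)$ of \emph{ancestors} is defined dually. We write $\lf(X)$ for the number of leaves of $A$ that lie in $X$. Constants hidden by $O(\cdot)$ are absolute. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, and we do not round constant multiples of $n$. All statements are also used with the arcs reversed.

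A \emph{median order} $(v_1,\ldots,v_m)$ of a tournament is an ordering with as many forward arcs as possible. We identify vertices with their positions and measure distances along the order. For $i<j$, the vertex $v_i$ dominates at least half of $v_{i+1},\ldots,v_j$, and $v_j$ is dominated by at least half of $v_i,\ldots,v_{j-1}$~\cite{HT00}. Hence, if an interval $J$ lies after $v$ with $d$ positions in between, then
\begin{equation}\label{eq:half}
 |N^+(v)\cap J|\ge\frac{|J|-d}{2}.
\end{equation}
For $i<j$, a \emph{connector} from $v_i$ to $v_j$ is a directed path of length three whose two internal vertices lie between its ends.

We quote three results. In the second, the original statement allows $(j-i-7)/6$ forbidden vertices.

\begin{lemma}[El Sahili~\cite{ElSahili}]\label{lem:three}
Every oriented tree on $q$ vertices is contained in every tournament on $3q$ vertices.
\end{lemma}

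\begin{lemma}[Benford and Montgomery~{\cite[Section~2]{BMfew}}]\label{lem:connector}
Let $j-i\ge20$, and forbid at most $(j-i)/10$ vertices between $v_i$ and $v_j$ in a median order. Then some connector from $v_i$ to $v_j$ has no forbidden internal vertex.
\end{lemma}

\begin{lemma}[Thomason~{\cite[Theorem~5]{Thomason}}]\label{lem:thomason}
Let $P$ be an oriented path on $p\ge5$ vertices whose second and penultimate vertices are turns. Let $X$ and $Y$ be disjoint pairs of vertices in a tournament on $p+2$ vertices. Then there is a copy of $P$ that begins in $X$ and ends in $Y$.
\end{lemma}

The next lemma adds forbidden positions to~\cite[Theorem~12]{DH} and its online form in~\cite[Section~2]{AL}. The proof follows theirs.

\begin{lemma}\label{lem:greedy}
Let $B$ be an out-arborescence with $q$ sinks, let $(v_1,\ldots,v_m)$ be a median order, and let $X\subseteq\{v_2,\ldots,v_m\}$, where $m\ge|B|+q-1+2|X|$. Map the root to $v_1$ and scan the order. On reaching the image of a vertex, give its children the first unused out-neighbours to the right that lie outside $X$. This embeds $B$, however the children are matched with these positions.
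\end{lemma}

\begin{proof}
If too few positions are available at some step, place as many children as possible and continue. Suppose that some vertex is never placed. Then at most $q-1$ sinks are placed. Call a position \emph{failed} if it lies outside $X$ and is never used. There are at least $q+|X|$ failed positions.

Let $v_i$ be failed. Some vertex placed before $v_i$ has a child that is unplaced or placed after $v_i$. Let $v_\ell$ be the last image of such a vertex, and put $I_i=\{v_{\ell+1},\ldots,v_i\}$. Every out-neighbour of $v_\ell$ in $I_i\setminus X$ was in use by the end of the scan of $v_\ell$. The vertices of $B$ placed there have their fathers at or before $v_\ell$, so none descends from another. By the choice of $\ell$, all their descendants are placed in $I_i$. Thus $|N^+(v_\ell)\cap I_i|$ is at most $|X\cap I_i|$ plus the number of sinks placed in $I_i$. The failed positions in $I_i$ are in-neighbours of $v_\ell$, so their number obeys the same bound.

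Take $I_i$ for the last failed position, then for the last failed position not yet covered, and so on. These intervals are disjoint and cover all failed positions. Hence there are at most $q-1+|X|$ failed positions, a contradiction.
\end{proof}

A \emph{segment} of a tree is a maximal path of vertices of degree two. A tree with $k$ leaves has fewer than $2k$ segments. We call an oriented tree \emph{tame} if each segment contains at most six turns. The following reduction uses the duplication argument of~\cite[Section~3]{BMfew}.

\begin{lemma}\label{lem:tame}
It suffices to prove Theorem~\ref{thm:main} for tame trees.
\end{lemma}

\begin{proof}
The cases $k\le3$ follow from~\cite[Theorem~1.2]{BMfew} by increasing $C$. Let $k\ge4$, and let $T$ be a tournament on $n+k-2\ge n+2$ vertices. In each segment with turns $z_1,\ldots,z_s$, where $s\ge7$, let $P$ be the subpath from the vertex $u$ just before $z_2$ to the vertex $v$ just after $z_{s-1}$. Delete the internal vertices of $P$, of which there are at least five. Add twins $u',v'$ of the resulting leaves $u,v$, and then add the arc $uv$. We obtain a tame tree $A'$ with $n'$ vertices and $k'\le5k$ leaves, where $n'+k'\le n+k$. If $n'\le n/3$, then $T$ contains $A'$ by Lemma~\ref{lem:three}. Otherwise $n'\ge Ck'/15$, and $T$ contains $A'$ by the tame case.

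Restore the paths one at a time. Before $P$ is restored, at most $n-(|P|-4)$ vertices are in use, so at least $|P|-2$ are free. Apply Lemma~\ref{lem:thomason} to $|P|-2$ free vertices together with the images of $\{u,u'\}$ and $\{v,v'\}$, and release the two vertices that it does not use.
\end{proof}

From now on $A$ is tame, has $n$ vertices and $k$ leaves, and $n\ge Ck$. If at most two vertices of a subtree $X$ have neighbours outside $X$, then $X$ contains $O(\lf(X)+1)$ non-plain vertices.

If $e$ is an arc at a vertex $y$, the component $B$ of $A-e$ that avoids $y$ is a \emph{branch at $y$}. It is an \emph{out-branch} if $e$ leaves $y$ and an \emph{in-branch} otherwise. Explore $B$ from the end of $e$, and abandon a direction as soon as the next eight vertices in that direction are plain. The explored vertices form the \emph{stub} of $B$. Each such group of eight vertices is a \emph{run}, and the subtree beyond it is an \emph{outer tree}. A run is the interior of a directed path of length nine between the stub and its outer tree. We call the run and the outer tree \emph{outgoing} or \emph{incoming} according as this path leaves or enters the stub. There are at most $\lf(B)$ runs. The stub has $O(\lf(B))$ vertices, because each of them, other than the first, is within distance seven of a non-plain vertex beyond it.

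\section{Embedding around holes}\label{sec:holes}

Fix a median order. A set $H$ of vertices, called \emph{holes}, is \emph{$s$-sparse} if it avoids the first and last five positions and any $s$ consecutive positions contain at most two holes. We say \emph{sparse} for $10^5$-sparse. Adding one or two holes at distance at least $s$ from all the old ones, and away from the ends, preserves $s$-sparseness.

\begin{lemma}\label{lem:path}
For every $30$-sparse set $H$ one can fix a directed path $\pi_H$ through all vertices outside $H$ so that the following hold.
\begin{enumerate}
\item Two vertices at distance more than $20$ appear on $\pi_H$ in their median order.
\item Let $H'\supseteq H$ be $30$-sparse, and suppose that all new holes have distance more than $30$ from $H$ and from a vertex $u\notin H$. Then the vertices before $u$ on $\pi_{H'}$ are those before $u$ on $\pi_H$, less the new holes.
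\end{enumerate}
\end{lemma}

\begin{proof}
Surround each hole by the interval of radius five, and merge overlapping intervals. Each resulting interval $I$ has at most two holes and at most $21$ positions, and its first five and last five positions are not holes. Every vertex of $I\setminus H$ except the first has an earlier in-neighbour in $I\setminus H$. For the first six positions the predecessor is one, and any later vertex has at least three earlier in-neighbours in $I$. Dually, every vertex except the last has a later out-neighbour in $I\setminus H$.

As in~\cite{Thomassen}, this gives a Hamilton path of $I\setminus H$ from its first vertex to its last. Indeed, keep interchanging consecutive vertices that are joined by a backward arc. Each interchange retains all forward arcs and creates a new one. The first and last vertices never move, since the second vertex always has an earlier in-neighbour and the penultimate vertex a later out-neighbour.

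Choose this path depending only on $I$ and $H\cap I$, and follow the median order elsewhere. Both assertions follow.
\end{proof}

A \emph{zone} is a subpath of $\pi_H$. The next lemma embeds a forest in a zone at a cost that does not depend on the number of holes.

\begin{lemma}\label{lem:zone}
There is an absolute constant $M$ with the following property. Let $H$ be sparse and let $Z$ be a zone. Let $F$ be an oriented forest with components $F_1,\ldots,F_t$ and at most $\kappa$ non-plain vertices. Suppose that some leaves of $F$ are \emph{pinned}, that is, already have images, not necessarily distinct, and that
\begin{enumerate}
\item every pinned leaf has distance in $F$ at least three from the other non-plain vertices and at least six from the other pinned leaves;
\item the image of a pinned sink is among the $\kappa$ vertices following $Z$ on $\pi_H$, and the image of a pinned source of $F_i$ is among the $\kappa+(|F_1|+\cdots+|F_{i-1}|)/1000$ vertices preceding $Z$.
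\end{enumerate}
If $|Z|\ge|F|+M\kappa$, then the other vertices of $F$ can be mapped injectively into $Z$ so that all arcs are preserved.
\end{lemma}

\begin{proof}
Let $1/M\ll1/g\ll1$. We designate some directed paths of length three as \emph{links}. There is one at each pinned leaf. In addition, extend each maximal path of at least $1000$ plain vertices by its two neighbours, and take the first three and the last three arcs as links. Delete the pinned leaves and the internal vertices of all links. The components that remain of the long paths are \emph{bodies}; the $i$th body has $\ell_i\ge996$ vertices. The other components are \emph{clusters}. There are $O(\kappa)$ links, and the clusters have $O(\kappa)$ vertices in total.

List the bodies and clusters of $F_1$, then those of $F_2$, and so on, in such a way that all links go forward. Insert a \emph{gap} between consecutive entries and at both ends of the list. We now give each item of the list a \emph{length}. Body $i$ has length $\ell_i$, and a cluster $K$ has length $3|K|$. A gap receives $g$ for each link ending at an adjacent item, and $3g|K|$ for each adjacent cluster $K$. The first gap receives a further $g\kappa$. The last gap is enlarged until the lengths sum to $|Z|$, so its length is at least $M\kappa/2$.

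A link $e$ \emph{passes} the items strictly between its ends, where a pinned end counts as lying before or after the whole list. Let $n_e\ge g$ be the total length of these items. Define
\[
 \rho_i=\sum_{e\text{ passes }i}\frac1{n_e},\qquad
 m_i=\min\left\{\left\lfloor\frac{\ell_i}{200}\right\rfloor,\lceil g\ell_i\rho_i\rceil\right\},\qquad
 S_e=\sum_{i\text{ passed by }e}\frac{\ell_i}{\rho_i},
\]
where $i$ ranges over the bodies. Since $\sum_i\ell_i\rho_i$ is at most the number of links, $\sum_im_i=O(g\kappa)$. Cut $Z$ into consecutive subpaths, one for each item. Each has as many vertices as the length of its item, except that body $i$ receives $m_i$ extra vertices at the expense of the last gap. That gap keeps at least half of its length.

Embed each cluster in its subpath by Lemma~\ref{lem:three}, and map the ends of each body to the ends of its subpath. We realise the links by connectors, in increasing order of $n_e$. A body is \emph{full} once its subpath contains $m_i$ internal vertices of connectors. It is \emph{expensive} for a link $e$ passing it if $1/\rho_i>1000S_e/n_e$. The connector for $e$ may use only gaps passed by $e$ and bodies passed by $e$ that are neither full nor expensive. Its internal vertices must have distance more than $30$ from $H$, from the ends of the bodies, and from the internal vertices of earlier connectors.

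To see that such a connector exists, call an earlier link \emph{relevant} if it passes an item also passed by $e$. The items passed by relevant links have total length at most $3n_e$. Every link contributes $g$ to a gap that it passes, so there are at most $3n_e/g$ relevant links. Interchanging the order of summation also gives
\[
 \sum_{e'\text{ relevant}}\frac{S_{e'}}{n_{e'}}\le3n_e.
\]
Charge the length of each full body passed by $e$ equally to the $m_i$ connector vertices in it. These belong to relevant links for which the body is not expensive, and $\ell_i/m_i\le400+1/(g\rho_i)$. The total length of these bodies is therefore at most
\[
 2\sum_{e'\text{ relevant}}\left(400+\frac{1000S_{e'}}{g\,n_{e'}}\right)=O(n_e/g).
\]

The images of the ends of $e$ are at distance between $n_e/3$ and $2n_e$. The vertices excluded between them are the following.
\begin{itemize}
\item At most $n_e/1000+O(n_e/g)$ vertices of $\pi_H$ lie outside the gaps and bodies passed by $e$. Here we use (b): if $e$ has a pinned end then $n_e\ge g\kappa$, and if that end is a source of $F_i$ then $n_e\ge|F_1|+\cdots+|F_{i-1}|$.
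\item At most $n_e/500$ vertices lie in expensive bodies, and $O(n_e/g)$ lie in full ones.
\item At most $n_e/400+O(1)$ vertices are within distance $30$ of $H$, and $O(n_e/g)$ are excluded by the other two distance conditions.
\end{itemize}
The total is less than $n_e/30$, so Lemma~\ref{lem:connector} supplies the connector.

Finally, regard the connector vertices inside bodies as new holes. Add further holes, subject to the same distance conditions and more than $30$ apart, until body $i$ has exactly $m_i$ new holes. This is possible because fewer than $\ell_i/3+400<\ell_i$ vertices of its subpath are ever excluded. By Lemma~\ref{lem:path}(b), the remaining $\ell_i$ vertices form a directed path with the prescribed ends.
\end{proof}

\section{Setting aside the outer trees}\label{sec:outer}

We shall choose a subtree $\Theta$ of $A$, called the \emph{core}. The components of $A-\Theta$ are the \emph{hanging branches}. For such a branch $B$, let $t_B$ be the order of its stub plus twice its number of runs. Thus $\sum_Bt_B=O(k)$. The next lemma shows that the hanging branches can be embedded without any loss.

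\begin{lemma}\label{lem:serve}
Let $1/C\ll\gamma\ll1$, let $|\Theta|\ge100\gamma n$, and let $T$ be a tournament on $n+w$ vertices, where $0\le w\le k$. For each hanging branch $B$, fix an interval $J_B\subseteq[10\gamma n,|\Theta|-10\gamma n]$ of length at least $10\gamma n$. Then one can embed the outer trees of all hanging branches, and choose a median order $(v_1,\ldots,v_m)$ of the remaining vertices and a sparse set $H_0$ of $O(k)$ reserved vertices, so that the following hold.
\begin{enumerate}
\item We have $m-|H_0|=|\Theta|+w+\sum_Bt_B$, and $H_0$ avoids the first and last $\gamma^4n$ positions.
\item Let $H\supseteq H_0$ be sparse with $|H|\le\gamma^2n$, and let $B$ be a hanging out-branch at $y$. Suppose that $y$ is mapped to a vertex $v$ with at least $3\gamma n$ out-neighbours in $J_B$. Then the embedding of $B$ can be completed using the vertices reserved for $B$ and $t_B$ vertices of $J_B\setminus\{v\}$. These have distance at least $10^5$ from $H$, and $H$ remains sparse when they are added. The same holds for in-branches and in-neighbours.
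\end{enumerate}
\end{lemma}

\begin{proof}
Take a median order of $T$, which we call the old order. By Lemma~\ref{lem:connector}, any two vertices at distance at least $\gamma n$ are joined by $\gamma n/20$ internally disjoint connectors. Put each vertex in a set $R$ independently with probability $\gamma$. By the Chernoff bound and a union bound, there is an outcome in which $|R|\le2\gamma n$ and each such pair has at least $\gamma^3n/40$ internally disjoint connectors with interior in $R$.

Let $O^+$ and $O^-$ be the unions of the outgoing and of the incoming outer trees. These forests have $O(k)$ non-plain vertices. By Lemma~\ref{lem:zone} without holes or pinned leaves, $O^+$ embeds in any tournament on $|O^+|+O(k)$ vertices. Embed it in the set $Y^+$ formed by that many last vertices outside $R$, and embed $O^-$ likewise in the first vertices outside $R$. The two sets are disjoint because $|\Theta|\ge100\gamma n$. Let $(v_1,\ldots,v_m)$ be a median order of the unused vertices. These include all of $R$, and $|\Theta|\le m\le|\Theta|+O(k)$.

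Call an unused vertex \emph{early} if it lies at least $\gamma n$ positions before all of $Y^+$ in the old order. At most $\gamma n+|R|+O(k)\le4\gamma n$ unused vertices are not early. Consider an outgoing run $r_1\to\cdots\to r_8$ of $B$, followed by the vertex $z$ of its outer tree. Map $r_3$ to one of the last $\gamma n/2$ positions of $J_B$, and map $r_6$ to an early vertex in $[m-9\gamma n,m-\gamma n]$. Obtain $r_4,r_5$ from a connector in the new order. Obtain $r_7,r_8$ from a connector in the old order that goes through $R$ to the image of $z$. Treat incoming runs dually.

In every choice, avoid the first and last $\gamma^4n$ positions of the new order and all positions within $10^5$ of earlier choices. This excludes at most $3\gamma^4n$ vertices, so the choices are possible. Let $H_0$ consist of the six chosen vertices of each run. Counting the vertices of $A$ gives (a).

In (b), the vertex $v$ has at least $\gamma n$ out-neighbours in $J_B$ outside the first and last $\gamma n$ positions of $J_B$. Among them choose three times as many vertices as the stub has, at distance at least $10^5$ from each other and from $H$. Embed the stub there by Lemma~\ref{lem:three}. For each run, the image of its neighbour in the stub is on the correct side of the image of its third vertex, at distance at least $\gamma n/2$. Join the two by a connector. Avoiding $v$ and keeping distance $10^5$ from all earlier holes excludes only $O(\gamma^2n)$ vertices, so Lemma~\ref{lem:connector} applies.
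\end{proof}

To \emph{serve} $B$ is to apply (b) and add the $t_B$ new vertices to $H$.

We always use the lemma in the following way. The core is divided into parts, listed from left to right, and each part is given a nonnegative integer, its \emph{waste}. We take $w$ to be the total waste, check that $w\le k-2$, and embed $A$ in an arbitrary tournament on $n+w$ vertices. Starting from $H=H_0$, we give the parts consecutive zones. The size of a zone is the order of its part, plus the waste, plus $t_B$ for each branch still to be served inside it. By (a), these numbers add up correctly.

Since $w$, $|H_0|$ and $\sum_Bt_B$ are $O(k)$, the orders of the parts predict the positions of the zones to within $O(k)$. The intervals $J_B$ are specified in advance in terms of these predicted positions. The \emph{middle} of a zone is its predicted interval with the first and last hundredth removed. Whenever we serve $B$, the interval $J_B$ will contain no used vertices other than holes, and it will be far from the ends of all zones already fixed. By Lemma~\ref{lem:path}(b), these zones then simply lose the new holes. By~\eqref{eq:half}, the degree hypothesis in (b) holds if $J_B$ lies on the appropriate side of $v$ at distance at most $|J_B|/3$.

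Fix now an absolute constant $N$ that is much larger than $M$ and than all constants hidden by $O(\cdot)$. The last lemma of this section finds a large part of the tree with a small share of the leaves.

\begin{lemma}\label{lem:bundle}
Let $1/C\ll h\ll\delta<1$ and $\sigma=\delta/(10N^2)$. Suppose that $|D(v)|\ge\delta n$ and that every directed path from $v$ has at most $hn$ vertices. Then there are a directed path $Q$ from $v$ and a set $\cB$ of out-branches at vertices of $Q$, disjoint from $Q$, such that
\begin{enumerate}
\item every vertex of $Q$ has at least $\sigma n$ descendants;
\item the outgoing outer trees of the members of $\cB$ have at least $\sigma n/2$ vertices in total;
\item at least $(N-1)\lf(\cB)$ leaves of $A$ lie in out-branches at vertices of $D(v)$ that are disjoint from $Q$ and from the members of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of $D(v)$ heavy if it has at least $\sigma n$ descendants. The heavy vertices form an out-arborescence. If it has at least $N$ sinks, take $N$ families, each consisting of the out-branch that begins with one of these sinks.

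Otherwise the heavy vertices are covered by fewer than $N$ directed paths from $v$, so there are at most $Nhn\le\delta n/2$ of them. The other descendants of $v$ lie in out-branches at heavy vertices, with fewer than $\sigma n$ in each. The branches of this kind along one of the paths contain at least $\delta n/(2N)=5N\sigma n$ descendants. Group some of them into $N$ families, each containing between $\sigma n$ and $2\sigma n$ descendants.

In both cases all the chosen branches are disjoint, and each family is attached to one path of heavy vertices. Let $\cB$ be the family with the fewest leaves, and let $Q$ be its path. This gives (a) and (c). All but $O(k)$ descendants of $v$ in the members of $\cB$ lie in outgoing outer trees, which gives (b).
\end{proof}

For such $Q$ and $\cB$, put $\lambda=\lf(\cB)\ge1$. The \emph{neck} consists of $Q$, the stubs of the members of $\cB$, and the first two vertices of their outgoing runs. The third vertices of these runs are the \emph{gates}. The rest of these runs and their outer trees form the \emph{crown}. Together with the gates, each of the neck and the crown is a forest with $O(\lambda)$ non-plain vertices of its own.

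When these three sets are consecutive parts of the core, we give them waste $O(\lambda)$, $0$ and $O(\lambda)$, and use the following \emph{neck procedure}. Map the gates to their zone arbitrarily. Embed the neck by Lemma~\ref{lem:zone}, with the gates as pinned sinks. Serve all branches hanging at the neck. Then embed the crown by Lemma~\ref{lem:zone}, with the gates as pinned sources. For the out-branches we take $J_B$ to be the middle of the zone of the crown. This is admissible when the neck has at most $\sigma n/100$ vertices and $\gamma\ll\sigma$. The intervals for the in-branches will be specified in each application.

\section{Sweeping a long directed path}\label{sec:tall}

\begin{proposition}\label{prop:tall}
Let $1/C\ll h<1$. If $A$ contains a directed path on at least $hn$ vertices, then $\unv(A)\le n+k-2$.
\end{proposition}

\begin{proof}
Choose $1/C\ll\tau\ll\theta\ll\alpha_0\ll\cdots\ll\alpha_{N+1}\ll h$. Let $x_0\to\cdots\to x_p$ be a longest directed path, the \emph{spine}, and let $t=\tau n$. Let $A^+$ be the branch at $x_{p-t}$ containing $x_p$, and let $A^-$ be the branch at $x_t$ containing $x_0$. Put $k^\pm=\lf(A^\pm)$ and $f=k-k^+-k^-$. The right end is \emph{bushy} if $|D(x_{p-t+1})|\ge\theta n$, and the left end is bushy if $|U(x_{t-1})|\ge\theta n$.

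An \emph{anchor} is a plain spine vertex with three plain spine vertices immediately on either side. All but $O(k)$ spine vertices are anchors. The \emph{section} between two anchors is the component that lies between them when they are deleted. We use only anchors at distance at least six. If a section $X$ has $\lf(X)=0$, then it is a directed path and we give it waste zero. Otherwise we give it waste $O(\lf(X))$, enough for Lemma~\ref{lem:zone}. In either case $X$ can be embedded as soon as the images of its anchors enclose a zone whose size is exactly $|X|$ plus its waste.

The parts of the core will be
\[
 \text{left cap},\ X_1,\ P_1,\ X_2,\ \ldots,\ P_r,\ X_{r+1},\ \text{right cap}.
\]
Each $X_j$ is a section, and $P_j$ is the subpath of the spine from the right anchor of $X_j$ to the left anchor of $X_{j+1}$. The right cap contains the right anchor $y$ of $X_{r+1}$. We shall choose further constants $1/C\ll\gamma\ll\mu\ll\eta$ such that the anchors of $X_1$, and those of $X_{r+1}$, are at least $\eta n$ apart.

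\smallskip
\noindent\emph{The caps.} We describe the right end; the left end is dual. The vertex $y$ is always mapped to the first vertex of the zone of the cap. Every in-branch hanging at the cap is given the interval from $hn/10$ to $hn/100$ before the predicted position of $y$. This lies between the two caps. It is admissible because all cap vertices carrying hanging branches will be placed within $hn/100$ of the image of $y$.

\smallskip
\noindent\emph{Case 1: $f\le N$ and neither end is bushy.} At most $N$ of $x_t,\ldots,x_{p-t}$ are non-plain. Hence, for some $0\le i\le N$, all spine vertices whose distance from the nearer end lies in $[\alpha_in,\alpha_{i+1}n)$ are plain. Take $\eta=\alpha_{i+1}/2$ and $\alpha_i\ll\gamma\ll\mu\ll\eta$. Let the anchors of $X_{r+1}$ be at distances $2\alpha_in$ and $2\alpha_in+\eta n$ from $x_p$. Then $\lf(X_{r+1})=0$.

The cap is $D(y)$. Its vertices outside $A^+$ lie on at most $N+1$ directed paths from $y$, none of which is longer than the rest of the spine. Thus $|D(y)|\le\theta n+3(N+1)\alpha_in$. If $D(y)$ has $q^+$ sinks, give it waste $q^+-1$. Its zone lies within the last $\gamma^4n/2$ positions, so it is an interval without holes. Embed the cap by Lemma~\ref{lem:greedy}, and serve its hanging branches, all of which are in-branches.

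\smallskip
\noindent\emph{Case 2: $f>N$ or at least one end is bushy.} Take $\gamma\ll\mu\ll\eta\ll\tau$. Among the $3N\eta n$ spine vertices preceding $x_{p-t-3}$, choose $N+1$ anchors with consecutive distances between $\eta n$ and $2\eta n$. Of the $N$ sections they determine, let $X_{r+1}$ be one with the fewest leaves. Then $\lf(X_{r+1})\le f/N$.

Suppose that the right end is bushy. Directed paths from $x_{p-t+1}$ have at most $\tau n$ vertices, so Lemma~\ref{lem:bundle} applies to this vertex with $\theta,\tau$ in place of $\delta,h$. The cap consists of $y$, the neck extended by the spine vertices between $y$ and $x_{p-t+1}$, the gates and the crown. Use the neck procedure, with $y$ as an additional pinned source. By Lemma~\ref{lem:bundle}(c), we have $k^+\ge N\lambda$. The waste is therefore
\[
 O(\lambda)\le k^+/2\le k^+-N/2.
\]

Suppose that the right end is not bushy. Let $e$ be the first anchor in $A^+$, and put $E=D(e)$. Then $\tau n/2\le|E|\le\theta n$, and $E$ has at most $k^+$ sinks. The cap consists of the spine from $y$ to the predecessor of $e$, with no waste, followed by $E$, with waste $k^++1001$. Map this piece of the spine along $\pi_H$, ending at a vertex $u$. It has at most $4N\eta n$ vertices, so its out-branches can be served in the middle of the zone of $E$.

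After serving them, disregard the first $1000$ vertices of that zone and take a new median order of the rest, with first vertex $z$. In the order $(v_1,\ldots,v_m)$, choose a connector from $u$ to $z$ that avoids $H$ and the $20$ positions after $u$. Its internal vertices lie in the zone of $E$, and they become the images of $e$ and its successor. Embed the rest of $E$ along the new order by Lemma~\ref{lem:greedy}, with these two vertices forbidden. This requires at most $|E|+k^++1$ positions. Finally, serve the in-branches of the cap.

\smallskip
\noindent\emph{The remaining parts.} Divide the spine between $X_1$ and $X_{r+1}$ by anchors with consecutive distances between $\mu n$ and $3\mu n$, and number the resulting sections in order. Let $X_2,\ldots,X_r$ be the residue class modulo $N+1$ that has the fewest leaves. These sections contain at most $f/(N+1)$ leaves, and every $P_j$ has at most $3N\mu n+1\le\eta n/100$ vertices. Let $x\in P_j$ have predicted position $s$. The in-branches and out-branches hanging at $x$ are given, respectively, the intervals
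\[
 [s-\mu n/2,\ s-\mu n/20]\qquad\text{and}\qquad[s+\eta n/20,\ s+\eta n/2].
\]

In Case~1 no $X_j$ contains a leaf. The total waste is then $q^++q^--2$, where $q^-$ counts the sources of the left cap. This is at most $k-2$, since distinct leaves of $A$ lie at or beyond these sinks and sources. In Case~2 the sections have total waste $O(f/N)\le f/2$. Either $f>N$ or one cap is bushy, so the total waste is at most $k-N/2+2002\le k-2$.

\smallskip
\noindent\emph{The sweep.} Embed both caps first. We then treat $P_1,\ldots,P_r$ in order, fixing their zones as we go. Suppose that the left anchor of $X_j$ has been mapped to $u$. Let $d$ be the sum of $|X_j|$, the waste of $X_j$, $|P_j|$, and the numbers $t_B$ of the in-branches hanging at $P_j$. Map the last vertex of $P_j$ to the $d$th vertex after $u$ on the current path $\pi_H$.

Now move backwards along $P_j$. After placing a vertex, serve its in-branches, and map its predecessor in $P_j$ to the preceding vertex of the updated path $\pi_H$. Every vertex is placed within $O(k)$ of its predicted position. The new holes therefore lie well after $u$ and well before all placed vertices of $P_j$. By the choice of $d$, once $P_j$ is placed, the anchors of $X_j$ enclose a zone of exactly the required size. Next serve the out-branches at $P_j$. Their holes lie well after $P_j$ and well before the right cap, and so they are already present when the later values of $d$ are counted off.

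No later step creates a hole before the end of $P_j$. When $P_r$ is finished, all hanging branches have been served, and Lemma~\ref{lem:serve}(a) shows that the zone left for $X_{r+1}$ also has exactly the required size. Embedding $X_1,\ldots,X_{r+1}$ in their zones completes the copy of $A$.
\end{proof}

\section{Trees without long directed paths}\label{sec:short}

We distinguish whether or not some vertex has linearly many ancestors or descendants.

\begin{proposition}\label{prop:wide}
Let $1/C\ll h\ll\delta<1$. Suppose that every directed path in $A$ has fewer than $hn$ vertices and that some vertex has at least $\delta n$ descendants. Then $\unv(A)\le n+k-2$.
\end{proposition}

\begin{proof}
Choose $h\ll\delta'\ll\delta$. Suppose first that some vertex has at least $\delta'n$ descendants and at least $\delta'n$ ancestors. Apply Lemma~\ref{lem:bundle} and its dual at this vertex, with $\delta'$ in place of $\delta$. The core consists of the left crown, its gates, the union of the two necks, the right gates and the right crown. Take $\gamma\ll\delta'$ and use the neck procedure on both sides at once, serving the in-branches in the middle of the zone of the left crown. By Lemma~\ref{lem:bundle}(c), we have $k\ge N$, and the waste is $O(k/N)\le k-2$.

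Assume now that there is no such vertex. Apply Lemma~\ref{lem:bundle} at a vertex with at least $\delta n$ descendants, obtaining $\sigma$, $Q=q_1\cdots q_r$ and $\cB$, and put $\lambda=\lf(\cB)$. By part (a) of that lemma, $|U(q_r)|<\delta'n$. If the incoming outer trees of $\cB$ have at least $\delta'n$ vertices, treat the incoming runs exactly like the outgoing ones. They provide a left crown, and the preceding argument applies.

We may therefore assume that the incoming outer trees have fewer than $\delta'n$ vertices. Take $\delta'\ll\gamma\ll\delta$. Let $K_i$ consist of $q_i$ and the stubs of the members of $\cB$ at $q_i$. Let $E_i$ be the set of all ancestors of vertices in $K_1\cup\cdots\cup K_i$. Let $s_i$ be the number of vertices in the outgoing runs and outgoing outer trees of the members of $\cB$ at $q_1,\ldots,q_i$. Then $|E_r|\le3\delta'n$ and $s_r\ge\sigma n/2$. Choose $b$ to maximise $s_b-2000|E_b|$. This gives $s_b\ge\sigma n/3$ and
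\begin{equation}\label{eq:record}
 s_b-s_i\ge2000\,(|E_b|-|E_i|)\qquad(i\le b).
\end{equation}
The core has two parts: $E_b$, followed by the $s_b$ vertices just counted. Only out-branches hang at the core, all of them at $E_b$, and we give them the middle of the second zone.

We replace $E_b$ by an equivalent in-arborescence $E'$, as in~\cite{DH,AL}. Every arc of $E_b$ outside the sets $K_i$ points towards $q_b$. Add an artificial root as the successor of $q_b$. For each $i\le b$ with $K_i\ne\{q_i\}$, delete the arcs inside $K_i$ and add $2|K_i|$ artificial vertices. Make all these $3|K_i|$ vertices children of the successor of $q_i$. Then $|E'|=|E_b|+O(\lambda)$.

Apart from $O(\lambda)$ exceptions, each source of $E'$ is a leaf of $E_b$ that lies in an in-branch at $Q$ disjoint from $Q$. Distinct leaves of $A$ lie at or beyond these sources, and none of them is counted in Lemma~\ref{lem:bundle}(c). Thus the number $q$ of sources of $E'$ is at most $k-(N-1)\lambda+O(\lambda)$. Give $E_b$ waste $|E'|-|E_b|+q-1$, and give the second part waste $O(\lambda)$. The total is at most $k-2$.

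The first zone lies within the first $\gamma^4n/2$ positions and so has no holes. Embed $E'$ there from right to left by the dual of Lemma~\ref{lem:greedy}. When the $3|K_i|$ positions belonging to $K_i$ are exposed, find a copy of $K_i$ among them by Lemma~\ref{lem:three}, and name the children accordingly. This embeds $E_b$.

Until the positions of $K_i$ are exposed, no vertex behind them in $E'$ has been placed. Up to that moment the procedure is therefore also a greedy embedding of an arborescence on at most $|E_b|-|E_i|+O(\lambda)$ vertices. By Lemma~\ref{lem:greedy}, it uses at most twice that many positions. By~\eqref{eq:record}, the images of $K_i$ lie within $(s_b-s_i)/1000+O(\lambda)$ of the right end of the zone.

Serve the hanging branches. For each outgoing run in the second part, form a tree from the run, its outer tree, and a pinned copy of its neighbour in $K_i$. List these trees in decreasing order of $i$. Those belonging to $K_i$ are preceded by at least $s_b-s_i$ vertices. Hence Lemma~\ref{lem:zone} applies with $\kappa=O(\lambda)$ and completes the embedding.
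\end{proof}

In the remaining case the core is a subtree with few leaves that meets the rest of $A$ in at most two vertices. These two vertices are placed as holes well inside a large zone, so that branches in both directions can be served at them.

\begin{proposition}\label{prop:flat}
Let $1/C\ll\delta\ll1$. If every vertex of $A$ has fewer than $\delta n$ descendants and fewer than $\delta n$ ancestors, then $\unv(A)\le n+k-2$.
\end{proposition}

\begin{proof}
Take $\delta\ll\gamma\ll1/N$. The plain vertices form $O(k)$ directed paths, each of order less than $\delta n$, so $k\ge N$.

Put $s=n/(10N)$ and partition the arcs of $A$ into subtrees with between $s$ and $3s$ arcs. This can be done by rooting $A$ and repeatedly splitting off between $s$ and $2s$ arcs below a deepest vertex that has at least $s$ arcs below it. There are at least $3N$ subtrees. The incidence graph between the subtrees and the vertices they share is a tree whose leaves are subtrees. Hence at least half of the subtrees have at most two shared vertices. Let the core $\Theta$ be one of these with $\lf(\Theta)\le k/N$, and let $a,b$ be its shared vertices, possibly equal. All hanging branches are at $a$ or $b$. Regard $a$ and $b$ as non-plain, and put $\kappa=\lf(\Theta)+1\le2k/N$. Then $\Theta$ has $O(\kappa)$ non-plain vertices.

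\smallskip
\noindent\emph{Ordering the core.} Along each maximal path of plain vertices, choose as many consecutive subpaths of length $18$ as possible, and call them \emph{bridges}. The components left after deleting their internal vertices are \emph{nodes}. The nodes and bridges form an oriented tree $\Gamma$. The nodes containing a non-plain vertex have $O(\kappa)$ vertices in total, and all other nodes are single vertices.

For $x\in\{a,b\}$, the nodes that meet $D(x)\cup U(x)$ form a subtree $S_x$ of $\Gamma$. Contract $S_a$ and $S_b$, into a single vertex if they meet, and order the resulting tree so that all arcs go forward. The other nodes form at most three intervals of this order. The size of such an interval is the number of vertices in its nodes and in the bridges joining two of them. Only $O(\kappa)$ bridges join different intervals or contracted vertices, so the sizes sum to at least $|\Theta|-4\delta n-O(\kappa)$. If there is an interval of size at least $|\Theta|/1000$ between two contracted vertices, call it $R$. Otherwise let $R$ be the larger of the first and last intervals, which has size at least $|\Theta|/3$.

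Put $Y_x=D(x)\cap\Theta$ if $S_x$ precedes $R$, and $Y_x=U(x)\cap\Theta$ otherwise. Let $Y=Y_a\cup Y_b$. Every bridge is contained in $Y$ or disjoint from it. The nodes meeting $Y_x$ form a subtree of $S_x$ whose bridges lie in $Y_x$. Undo the previous contractions, and contract only these two subtrees, again together if they meet. Refine the previous order so that all arcs still go forward. The vertices outside $Y$ in the newly contracted sets form \emph{windows} $W_1,W_2$ of order $O(\kappa)$. The order now reads
\[
 X_0,\ W_1,\ X_1,\ W_2,\ X_2,
\]
where the last two terms are absent if there is only one window. Let $Y^j$ be the part of $Y$ contracted with $W_j$. Every arc between $Y^j$ and the rest of $\Theta$ has an end in $W_j$. All these arcs enter $Y^j$ if $W_j$ precedes $R$, and all leave $Y^j$ otherwise.

If a bridge disjoint from $Y$ jumps over $W_j$, add its vertex at distance $6j$ from its start to $W_j$. Each remaining portion of a bridge disjoint from $Y$ either has an end in a unique $X_i$, to which we add it, or joins $W_1$ to $W_2$, in which case we add it to $X_1$. The windows still have order $O(\kappa)$, since a directed path jumps over each of them at most once. With pinned copies of its neighbours in the windows, each $X_i$ is a forest with $O(\kappa)$ non-plain vertices that satisfies Lemma~\ref{lem:zone}(a).

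Let $X_*$ be the part containing $R$, and put $z=|X_*|\ge|\Theta|/1000$. Give $W_j$ a zone $\Omega_j$ of $100|W_j|$ vertices, and give each $X_i$ waste $O(\kappa)$, enough for Lemma~\ref{lem:zone}. Count the vertices of $Y$ in the zone of $X_*$, and give the middle of this zone to all hanging branches. The total waste is $O(k/N)\le k-2$. By the choice of $R$, each $\Omega_j$ lies within $z/100$ positions of the zone of $X_*$.

\smallskip
\noindent\emph{Embedding the windows.} Let $I$ be the predicted interval of the zone of $X_*$ with its first and last tenth removed. We treat the windows in turn. By duality, assume that $W_j$ precedes $X_*$. By~\eqref{eq:half}, every vertex of $\Omega_j$ has at least $z/4$ out-neighbours in $I$, and $|I|\le z$. Repeatedly delete a vertex of $\Omega_j$ with fewer than $z/10$ remaining out-neighbours in $I$, or a vertex of $I$ with fewer than $10|W_j|$ remaining in-neighbours in $\Omega_j$. This destroys at most $20|W_j|z$ of the at least $25|W_j|z$ arcs, so nonempty sets $\Omega'$ and $I'$ survive.

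List the components of $A[W_j]$ and $A[Y^j]$ so that each is joined to the earlier ones by at most one arc. Embed them in this order by Lemma~\ref{lem:three}, those of $A[W_j]$ in $\Omega'$ and those of $A[Y^j]$ in $I'$. If a component has an embedded neighbour, work inside the appropriate neighbourhood of its image. In $\Omega'$ at least $9|W_j|$ unused candidates are available. In $I'$ there are at least $z/10$ candidates. Since $|Y|\le2\delta n$, enough of these can be chosen at distance at least $10^5$ from one another and from $H$. Add the images in $I'$ to $H$ as they are chosen. Throughout, $|H|\le2\delta n+O(k)\le\gamma^2n$.

The images of $a$ and $b$ lie in $I$. Each therefore has at least $z/30\ge3\gamma n$ in-neighbours, and as many out-neighbours, in the middle of the zone of $X_*$. Serve all hanging branches, and finish by applying Lemma~\ref{lem:zone} to each $X_i$.
\end{proof}

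\section{Global bounds}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tame}, we may assume that $A$ is tame. Choose $1/C\ll h\ll\delta\ll1$. If $A$ has a directed path on at least $hn$ vertices, apply Proposition~\ref{prop:tall}. If it does not, but some vertex has at least $\delta n$ descendants or ancestors, apply Proposition~\ref{prop:wide} or its dual. Otherwise apply Proposition~\ref{prop:flat}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $C$ be as in Theorem~\ref{thm:main}, and put $\alpha=1/(2C)$. Benford and Montgomery~\cite{BMmany} proved that there are $c'>0$ and $n_0$, depending on $\alpha$, such that $\unv(A)\le(1+\alpha)n$ for every oriented tree $A$ with $n\ge n_0$ vertices and maximum degree at most $c'n$. Take $c=\min\{c',1/n_0,1/(6C)\}$. The degree condition then forces $n\ge\max\{n_0,6C\}$. If $k\le n/C$, use Theorem~\ref{thm:main}. Otherwise $\lceil\alpha n\rceil\le k-2$, and the quoted result applies.
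\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} and the example in the introduction show that the maximum of $\unv(A)$ over trees with $n$ vertices and $k$ leaves is exactly $n+k-2$ whenever $n\ge Ck$. The linear order of the threshold cannot be improved, since the out-star with $n=k+1$ needs $n+k-1$ vertices. Our constant comes from a long hierarchy of parameters, and we have not estimated it.

We do not prove the Havet--Thomass\'e conjecture in full. By Corollary~\ref{cor:degree}, any counterexample has a vertex of degree more than $cn$. In that range the stubs may contain most of the tree, so they can no longer be placed in a sparse set of holes.

\end{document}
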